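# Infinite paths in dependent random graphs: a proof by two weak limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each edge of the complete graph on ℕ is present with probability at least 1/2, with arbitrary dependence between edges. Then with positive probability there is an infinite increasing path. This theorem is due to Fremlin and Talagrand, and was reproved for general probability spaces by Berarducci, Majer and Novaga. We give a half-page proof that includes the critical value 1/2. It uses only weak compactness in $L^2$, Fatou's lemma and Fubini's theorem.

## 1. The theorem and earlier proofs

Let $(\Omega,\mathcal A,\mu)$ be any probability space, and let $X_{ij}\in\mathcal A$ for natural numbers $i<j$. For $\omega\in\Omega$, let $G(\omega)$ be the directed graph on $\mathbb N$ with an edge $i\to j$ whenever $i<j$ and $\omega\in X_{ij}$. We then call $j$ a *successor* of $i$. An *infinite path* is a sequence $n_0\to n_1\to n_2\to\cdots$.

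**Theorem 1.** *If $\mu(X_{ij})\ge 1/2$ for all $i<j$, then there is an event of positive probability on which $G$ has an infinite path.*

The question was posed by Erdős and Hajnal [3]. I know of two earlier proofs.

* **Fremlin and Talagrand** [4, 4D] proved the theorem for Lebesgue measure on $[0,1]$. It is part of their general theory of subgraphs of random graphs, which rests on a criterion involving measures on the Stone–Čech compactification $\beta\mathbb N$. (This description follows their abstract and the accounts in [1, 5].)

* **Berarducci, Majer and Novaga** [1, Theorem 4.5] proved it for all probability spaces. They encode a graph without infinite paths by a rank function with values in $\omega_1$, and show that the ranks are essentially bounded. A topological Ramsey theorem then gives an exchangeable limit law, which is compared with the original law by transfinite induction. A de Finetti-type representation supplies the strict inequality needed at $1/2$. Majer and Novaga [5] extended this method to hypergraphs.

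**What is new.** The contribution of this note is the proof in Section 2. It uses no ordinals, Ramsey theory, exchangeability, ergodic theory or compactification. Each vertex is given a "limiting out-degree", and we keep the vertices whose degree exceeds one uniformly random threshold. With positive probability, some vertex is kept and every kept vertex has a kept successor. The path can then be chosen greedily. The critical value needs no separate argument.

Measuring sets of vertices by a density "at infinity" is in the spirit of [4]. Weak limits also appear in [1, Lemma B.4], where they are used to study exchangeable measures. No result from either paper is used here.

Section 3 proves the statements that accompany the theorem in [1]: measurability, the sharp probability bound, and optimality of $1/2$. Section 4 gives two further applications of the method. The proof of Theorem 1 does not depend on either section.

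## 2. The proof

Write $f_j\rightharpoonup f$ for weak convergence in $L^2$ of a probability space. This means that $\mathbb E(f_jh)\to\mathbb E(fh)$ for every $h\in L^2$, so in particular $\mathbb Ef_j\to\mathbb Ef$. We use two textbook facts about uniformly bounded sequences of random variables.

**(A)** Every such sequence has a weakly convergent subsequence [2, Theorem 3.18]. By diagonalization, countably many such sequences converge weakly along a common infinite set of indices.

**(B)** If $f_j\rightharpoonup f$, then $\liminf f_j\le f\le\limsup f_j$ almost surely. Indeed, Fatou's lemma gives $\int_E f=\lim\int_E f_j\le\int_E\limsup f_j$ for every event $E$, and the same applies to $-f_j$.

**Proof of Theorem 1.** Let $e_{ij}$ be the indicator of $X_{ij}$, with $e_{ij}=0$ for $j\le i$. By (A) there is an infinite set $J\subseteq\mathbb N$ such that, for every $i$,
$$
e_{ij}\rightharpoonup d_i\quad\text{in }L^2(\Omega)\qquad(j\to\infty,\ j\in J).
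$$
Here $0\le d_i\le1$ and $\mathbb Ed_i\ge1/2$.

Pass to the product space $\Omega\times(0,1)$, whose second coordinate $t$ is uniformly distributed. The weak limits above still hold there, since $t$ can be integrated out of any test function. Call a vertex $i$ **good** if $d_i>t$, and let $g_i$ be the indicator of this event. Then $\mathbb Eg_i=\mathbb Ed_i\ge1/2$. By (A), we can shrink $J$ so that also
$$
g_j\rightharpoonup s\qquad(j\to\infty,\ j\in J).
$$
Since $\mathbb Es\ge1/2$ and $\mathbb Et=1/2$, with positive probability
$$
s+t\ge1. \tag{1}
$$
By (B), almost surely
$$
\limsup_{j\in J}g_j\ge s
\qquad\text{and}\qquad
\limsup_{j\in J}\,(e_{ij}+g_j)\ge d_i+s\quad\text{for all }i. \tag{2}
$$

Fix a point $(\omega,t)$ at which (1) and (2) hold. There is a good vertex, because $\limsup g_j\ge s\ge1-t>0$. If $i$ is any good vertex, then
$$
\limsup_{j\in J}\,(e_{ij}+g_j)\ \ge\ d_i+s\ >\ t+s\ \ge\ 1,
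$$
so $e_{ij}=g_j=1$ for infinitely many $j$. Thus every good vertex has a good successor, and $G(\omega)$ has an infinite path.

By Fubini's theorem, there is a value of $t$ for which the set of such $\omega$ has positive measure. ∎

## 3. Measurability and sharpness

Let $P=\{\omega: G(\omega)\text{ has an infinite path}\}$. Theorem 1 says that $P$ contains an event of positive probability. The next statement justifies writing this as $\mu(P)>0$. It also recovers Lemma 4.3(1) and Corollary 4.7 of [1].

**Corollary 2.** *The set $P$ is measurable for the completion of $\mu$. If $0\le\lambda<1$ and $\mu(X_{ij})\ge\lambda$ for all $i<j$, then $\mu(P)>2\lambda-1$.*

**Proof.** For measurability we use the classical measurable-hull argument. Let $P_i$ be the set on which an infinite path starts at $i$. Choose $H_i\in\mathcal A$ containing $P_i$ and of least possible measure, by intersecting a minimizing sequence. The event
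$$
K_i=\bigcup_{j>i}(X_{ij}\cap H_j)
$$
also contains $P_i$. By minimality, $Z=\bigcup_i(H_i\setminus K_i)$ is null. If $\omega\in H_i\setminus Z$, then $i$ has a successor $j$ with $\omega\in H_j\setminus Z$. Iterating gives $H_i\setminus Z\subseteq P_i\subseteq H_i$. Hence $P=\bigcup_iP_i$ is measurable for the completion.

For the bound we condition, as in [1]. Suppose that $\mu(P)\le2\lambda-1$. Then $N=\Omega\setminus P$ has measure at least $2(1-\lambda)>0$, and
$$
\mu(X_{ij}\mid N)\ge1-\frac{1-\lambda}{\mu(N)}\ge\frac12 .
$$
Theorem 1, applied to $N$ with the conditional measure, gives a point of $N$ with an infinite path. This is a contradiction. ∎

**Both constants are optimal.** Following [1, Example 3.1], give the vertices independent uniform labels $x_i\in\{1,\dots,p\}$. For $i<j$, put $i\to j$ when $x_i>x_j$. Each edge has probability
$$
\lambda_p=\tfrac12\left(1-\tfrac1p\right),
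$$
and there is no path with $p$ edges. So the constant $1/2$ in Theorem 1 cannot be lowered.

Now, independently and with probability $q$, replace this graph by the complete one. Then $\mu(P)=q$, and each edge has probability $q+(1-q)\lambda_p$, which tends to $(1+q)/2$ as $p\to\infty$. Thus every $q\in[0,1]$ with $q>2\lambda-1$ occurs as $\mu(P)$ under the hypotheses of Corollary 2.

## 4. Two further applications

### Common successors

Changing the range of the random threshold gives a more general statement. I make no priority claim for it, since the general theory in [4] may also cover it.

**Proposition 3.** *Let $k\ge1$, and suppose that $\mu(X_{ij})\ge1-\frac1{2k}$ for all $i<j$. Then, on an event of positive probability, there is an infinite set $S\subseteq\mathbb N$ such that any $k$ or fewer vertices of $S$ have infinitely many common successors in $S$. The constant $1-\frac1{2k}$ is optimal.*

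**Proof.** Repeat the proof of Theorem 1 with $t$ uniform on $(1-\frac1k,1)$. Now
$$
\mathbb Eg_i=\mathbb E\max\{0,\,1-k(1-d_i)\}\ge\tfrac12
\qquad\text{and}\qquad
\mathbb E\,[k(1-t)]=\tfrac12 .
$$
So $s\ge k(1-t)>0$ with positive probability. Almost surely on this event, (B) shows that the set $S$ of good vertices is infinite, and that for all $i_1,\dots,i_k\in S$, not necessarily distinct,
$$
\limsup_{j\in J}\,(e_{i_1j}+\dots+e_{i_kj}+g_j)\ \ge\ d_{i_1}+\dots+d_{i_k}+s\ >\ kt+s\ \ge\ k .
$$
Hence all $k+1$ indicators equal $1$ for infinitely many $j$. Fubini's theorem finishes the argument as before.

For optimality, give each vertex a uniform colour in $\{1,\dots,k\}$ and a uniform label $x_i\in\{1,\dots,p\}$, all independently. For $i<j$, put $i\to j$ unless $i$ and $j$ have the same colour and $x_i\le x_j$. Each edge has probability $1-\frac1{2k}(1+\frac1p)$, which tends to $1-\frac1{2k}$. Given a nonempty set $S$, choose a vertex of least label from each nonempty colour class of $S$. These at most $k$ vertices have no common successor in $S$. ∎

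### Finite paths

Fact (A) also gives the known threshold for finite paths ([4, 3F], [1, Theorem 3.3]) without exchangeability.

**Proposition 4.** *Let $p\ge1$. If $\inf_{i<j}\mu(X_{ij})>\lambda_p$, then with positive probability $G$ has a path with $p$ edges.*

**Proof.** Suppose not. Let $r_i$ be the length of the longest path starting at $i$. It is measurable because there are only countably many possible finite paths. Almost surely $r_i\in\{0,\dots,p-1\}$, and $i\to j$ implies $r_i>r_j$.

By (A), choose $J$ along which $\mathbf 1_{\{r_j=a\}}\rightharpoonup q_a$ for each $a<p$. Then $\sum_aq_a=1$ almost surely. Taking both limits along $J$,
$$
\inf_{i<j}\mu(X_{ij})
\le\lim_i\lim_j\sum_{a>b}\mathbb E\big(\mathbf 1_{\{r_i=a\}}\mathbf 1_{\{r_j=b\}}\big)
=\mathbb E\sum_{a>b}q_aq_b
=\frac12\,\mathbb E\Big(1-\sum_aq_a^2\Big)\le\lambda_p ,
$$
where the last step is the Cauchy–Schwarz inequality. This contradicts the hypothesis. ∎
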